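\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem 1.a}
\newtheorem*{thmB}{Theorem 1.b}
\newtheorem*{thmC}{Theorem 2}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the WKB semiclassical limit for the
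Pauli-Poisswell and Pauli-Darwin equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mauser, M\"oller and Yang showed that WKB solutions of the Pauli-Poisswell and
Pauli-Darwin equations converge, locally in time, to solutions of the
Euler-Poisswell and Euler-Darwin equations. We give a short proof of their
theorem. Besides the amplitude of the spinor $\psi$, we take the amplitude of
$-i\hbar\nabla\psi$ as an unknown. The Pauli current then contains no
derivative of the unknowns, and the loss of derivatives disappears. One
standard energy estimate and one $L^2$ stability estimate yield existence,
uniqueness, a blow up criterion and the limit. For $H^s$ data, convergence holds
throughout the lifespan of the Euler solution for every $s>7/2$, where $s\ge6$
was required before.

\medskip
\noindent\textbf{Key words:} Pauli equation; Euler-Poisswell equation;
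Euler-Darwin equation; WKB analysis; Wigner measure.\\
\textbf{MSC:} 81Q20; 35Q40; 35Q35.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\psi=\psi(x,t)\in\C^2$, $x\in\R^3$, be a spinor and let $\eps\in(0,1]$ be
the scaled Planck constant. We consider
\begin{gather}
 i\eps\partial_t\psi=-\tfrac12(\eps\nabla-iA)^2\psi+V\psi
   -\tfrac\eps2(\sigma\cdot B)\psi,\qquad B=\nabla\times A,\label{pauli}\\
 -\Delta V=\rho,\qquad -\Delta A=\Pi J,\label{poisson}\\
 \rho=|\psi|^2,\qquad
 J=\im\langle\psi,(\eps\nabla-iA)\psi\rangle
   +\tfrac\eps2\nabla\times\langle\psi,\sigma\psi\rangle.\label{current}
\end{gather}
Here $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices, and the inner
product $\langle\cdot,\cdot\rangle$ of $\C^2$ is antilinear in its first entry.
For $\Pi=\mathrm{Id}$ this is the \textbf{Pauli-Poisswell equation}
\cite{MaMa}. For $\Pi=\mathbb P$, the Leray projection, it is the
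\textbf{Pauli-Darwin equation}. We treat both at once. Their local strong
solutions and global weak solutions at fixed $\eps$ were constructed in
\cite{GMM}.

With $E=-\nabla V-\partial_tA$, the classical counterparts are the
\textbf{Euler-Poisswell/Darwin equation}
\begin{equation}\label{euler}
 \partial_t\rho+\dv(\rho v)=0,\qquad
 \partial_tv+v\cdot\nabla v=E+v\times B,\qquad J=\rho v,
\end{equation}
and the \textbf{Vlasov-Poisswell/Darwin equation}
\begin{equation}\label{vlasov}
 \partial_tf+p\cdot\nabla_xf+(E+p\times B)\cdot\nabla_pf=0,\qquad
 \rho=\int f\dd p,\quad J=\int pf\dd p,
\end{equation}
each coupled to \eqref{poisson}. Earlier work on such limits follows three
lines.

a) \emph{Wigner transforms} give weak limits for mixed states. See
\cite{LP,MaM} for the Schr\"odinger-Poisson equation and \cite{Mo} for the
Pauli-Poisson equation.

b) \emph{Modulated energies} give convergence of densities and fields in weak
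norms. See \cite{BP} for a recent result on the Maxwell-Schr\"odinger equation.

c) \emph{WKB methods} give strong convergence of amplitude and phase before
caustics form. Grenier's method \cite{Gr} was applied to the
Schr\"odinger-Poisson equation in \cite{AC1,Zh}, and to
\eqref{pauli}--\eqref{current} by Mauser, M\"oller and Yang \cite{MMY}. Theirs
is the only proof we know of the theorem considered here.

The difficulty in \cite{MMY} is a loss of derivatives. Write
$\psi=ae^{iS/\eps}$ and $u=\nabla S$. An $H^s$ estimate for $u$ needs
$\nabla A\in H^s$, hence $J\in H^{s-1}$, hence $\eps a\in H^s$. But an $H^s$
estimate for $a$ involves $s+1$ derivatives of $u$. In \cite{MMY} this term is
cancelled by correcting the energy with
$\eps\int|\nabla|^sS\,\im\langle a,|\nabla|^sa\rangle\dd x$. The correction is
then carried through a fixed point argument, in a norm that has two small
weights and includes $\partial_tu$. A separate difference estimate gives the
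limit.

We obtain the cancellation in the equations, by introducing
\[
 b=(u-i\eps\nabla)a=e^{-iS/\eps}(-i\eps\nabla\psi).
\]
The current is a polynomial in $a$, $b$ and $A$. Moreover, $b$ solves the same
equation as $a$ up to terms of order zero, because commuting $\nabla$ with the
Pauli equation differentiates the potentials and never the phase. Thus
$(a,b,u,\nabla u)$ solves a transport system with a skew-symmetric constant
coefficient term, and the classical energy method applies uniformly in
$\eps\in[0,1]$.

\section{Statement of the main result}

\subsection{WKB ansatz and formal limit}

Let $a$ take values in $\C^2$ and let $S$ be real. Put $u=\nabla S$, $v=u-A$ and
\[
 \cL=\partial_t+v\cdot\nabla+\tfrac12\dv v-\tfrac i2\sigma\cdot B
     -\tfrac{i\eps}2\Delta .
\]
For $\psi=ae^{iS/\eps}$, equation \eqref{pauli} reads
$i\eps\cL a=(\partial_tS+\frac12|v|^2+V)a$. Following \cite{Gr,MMY}, we ask
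both sides to vanish. This gives the \textbf{WKB system}
\begin{gather}
 \cL a=0,\qquad \partial_tu+\nabla\big(\tfrac12|v|^2+V\big)=0,\label{wkb}\\
 -\Delta V=\rho=|a|^2,\qquad -\Delta A=\Pi J,\qquad
 J=\rho v+\eps\im\langle a,\nabla a\rangle
   +\tfrac\eps2\nabla\times\langle a,\sigma a\rangle.\label{wkbfields}
\end{gather}
The potentials are sought in $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. The field
$u$ is always curl-free, so its equation can also be written
\begin{equation}\label{ueq}
 (\partial_t+v\cdot\nabla)u_k=\partial_kA\cdot v-\partial_kV .
\end{equation}
The equation for $a$ implies $\partial_t\rho+\dv J=0$.

For $\eps>0$, a solution of \eqref{wkb}--\eqref{wkbfields} yields the solution
$\psi=ae^{iS/\eps}$ of \eqref{pauli}--\eqref{current}, where
$S(t)=S(0)-\int_0^t(\frac12|v|^2+V)\dd\tau$. The gauge conditions are automatic.
If $\Pi=\mathbb P$, then $\dv A=0$. If $\Pi=\mathrm{Id}$, then
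$\dv A+\partial_tV$ is harmonic and lies in $L^6$, so it vanishes.

For $\eps=0$, the system \eqref{wkb}--\eqref{wkbfields} is the
Euler-Poisswell/Darwin equation in amplitude form. Indeed, \eqref{ueq} is the
momentum equation in \eqref{euler}, since
$(v\times B)_k=\partial_kA\cdot v-v\cdot\nabla A_k$.

\subsection{Main results}

Set $X^s=H^{s-1}(\R^3,\C^2)\times H^s(\R^3,\R^3)$. The following theorems are
numbered as in \cite{MMY}.

\begin{thmA}[Local wellposedness]
Let $s>7/2$ and $\psi^{\eps,0}=a^{\eps,0}e^{iS^{\eps,0}/\eps}$, with
$u^{\eps,0}=\nabla S^{\eps,0}$. Assume that
\[
 \|a^{\eps,0}\|_{H^s}+\|u^{\eps,0}\|_{H^s}+\|a^0\|_{H^s}+\|u^0\|_{H^s}\le Q
\]
and that $(a^{\eps,0},u^{\eps,0})\to(a^0,u^0)$ in $X^{s-2}$ as $\eps\to0$.
\begin{enumerate}[label=(\roman*)]
\item For $\eps=0$, the system \eqref{wkb}--\eqref{wkbfields} with data
$(a^0,u^0)$ has a unique maximal solution
$(a,u)\in L^\infty_\loc([0,T^0),X^s)$, and
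$\partial_tu\in L^\infty_\loc([0,T^0),H^{s-1})$.
\item For $0<\eps\le1$, the same holds with data $(a^{\eps,0},u^{\eps,0})$. We
denote the solution by $(a^\eps,u^\eps)$ and its maximal time by $T^\eps$.
\item $T^0$ and all $T^\eps$ exceed a positive time depending only on $Q$ and
$s$.
\end{enumerate}
\end{thmA}

\begin{thmB}[Blow up alternative]
Under the same assumptions:
\begin{enumerate}[label=(\roman*)]
\item If $T^0<\infty$, then
$\limsup_{t\uparrow T^0}(\|a\|_{L^\infty}+\|u\|_{W^{1,\infty}})=\infty$.
\item If $\eps>0$ and $T^\eps<\infty$, then
\[
 \limsup_{t\uparrow T^\eps}\big(\|a^\eps\|_{H^1}+\|a^\eps\|_{W^{1,\infty}}
 +\|u^\eps\|_{W^{1,\infty}}\big)=\infty .
\]
Given $K,T>0$, for all sufficiently small $\eps$ with $T^\eps\le T$ one has
\[
 \sup_{t<T^\eps}\big(\|a^\eps\|_{L^\infty}+\|u^\eps\|_{W^{1,\infty}}\big)>K .
\]
\item In fact, if $\eps>0$ and $T^\eps<\infty$, then
$\lim_{t\uparrow T^\eps}\|u^\eps\|_{W^{1,\infty}}=\infty$.
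\end{enumerate}
\end{thmB}

The Wigner transform of $\psi^\eps=a^\eps e^{iS^\eps/\eps}$ is
\[
 f^\eps(x,\xi,t)=\frac1{(2\pi)^3}\int e^{-i\xi\cdot y}
 \big\langle\psi^\eps(x-\tfrac{\eps y}2,t),\psi^\eps(x+\tfrac{\eps y}2,t)
 \big\rangle\dd y .
\]
It acts on the space $\mathcal A$ of \cite{LP}, which consists of those
$\phi\in C_0(\R^6)$ for which
$\hat\phi(x,y)=\int e^{-i\xi\cdot y}\phi(x,\xi)\dd\xi$ lies in
$L^1(\R^3_y,C_0(\R^3_x))$. The main result is the following.

\begin{thmC}[Semiclassical limit]
Under the assumptions of Theorem 1.a, fix any $T<T^0$. Then $T^\eps>T$ for small
$\eps$, and as $\eps\to0$:
\begin{enumerate}[label=(\roman*)]
\item $(a^\eps,u^\eps)\to(a,u)$ in $L^\infty([0,T],X^{s'})$ for every $s'<s$, in
particular for $s'=s-2$.
\item $f^\eps(t)\rightharpoonup\rho\,\delta(\xi-u)$ in $\mathcal A'$ for every
$t\in[0,T]$. In the variable $p=\xi-A$ the limit is $f=\rho\,\delta(p-v)$. It
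solves \eqref{vlasov}, \eqref{poisson} in the sense of distributions, with data
$|a^0|^2\delta(p-v(x,0))$.
\item $\rho^\eps\to\rho$ and $J^\eps\to\rho(u-A)$ in $L^\infty([0,T],H^q)$ for
every $q<s-1$, in particular for $q=s-3$.
\item $\liminf_{\eps\to0}T^\eps\ge T^0$.
\end{enumerate}
\end{thmC}

\begin{remark}
In \cite{MMY}, Theorem 2 is stated with $s'=s-2$ and $q=s-3$, and (iv) assumes
$s\ge6$. Two points of notation matter for the comparison. The velocity equation
there is derived as the gradient of the eikonal equation, as in \eqref{wkb}, so
the term printed as $+u\cdot\nabla A$ must be read as $-\sum_lu_l\nabla A_l$.
Also, the velocity in the monokinetic measure in the variable $p$ is $v=u-A$,
which is renamed $u$ there.
\end{remark}

\begin{remark}
Parts (i) and (ii) of Theorem 1.b are what the argument in \cite{MMY} gives,
since it bounds the solution by a running supremum. The statement printed there
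has ordinary limits in place of the two upper limits, and an upper limit at
$T^\eps$ in place of the supremum. For $\eps>0$ these stronger assertions follow
from (iii), which we prove in the appendix and use nowhere else. For $\eps=0$ we
prove only the upper limit. Theorems 1.a and 2 do not depend on this distinction.
\end{remark}

\begin{remark}
The WKB system, the elliptic problem for $A$, and the plan of combining a tame
estimate with a continuity argument come from \cite{MMY}. The corrected energy
there exploits the same cancellation as Lemma \ref{lem:id} below. A gauge
transform of the derivative was used as a second unknown by Hayashi and Ozawa
\cite{HO} for the derivative Schr\"odinger equation. Alazard and Carles
\cite{AC2} enlarged Grenier's system by other unknowns to treat higher power
nonlinearities. Our contribution is the choice of $b$ in the present problem. No
result of \cite{MMY} or \cite{GMM} is used.
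\end{remark}

\subsection{Organization of the article}

Section \ref{sec:not} derives the enlarged system. Sections \ref{sec:ell} and
\ref{sec:en} contain the estimates. Theorem 1.a is proved in Section
\ref{sec:ex}, Theorem 1.b(i) and (ii) in Section \ref{sec:bl}, and Theorem 2 in
Section \ref{sec:lim}.

\section{Notations and useful identities}\label{sec:not}

\subsection{Inequalities}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\Lambda=(1-\Delta)^{1/2}$, and
$(\cdot,\cdot)_{H^q}$ for the real inner product of $H^q$. By $C(\cdot)$ we mean
a continuous nondecreasing function, which may change from line to line. Outside
the appendix, constants are independent of $\eps\in[0,1]$.

The Leibniz rule
$\||\nabla|^q(fg)\|_2\lesssim\|f\|_\infty\||\nabla|^qg\|_2
+\||\nabla|^qf\|_2\|g\|_\infty$ (see \cite{BCD}) gives
\begin{equation}\label{prod}
 \|fg\|_{H^q}\lesssim\|f\|_\infty\|g\|_{H^q}+\|\nabla f\|_{H^{q-1}}\|g\|_\infty,
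 \qquad q\ge1 .
\end{equation}
We also need, for $f\in\dot H^1$ and $\nabla f,g\in H^q$,
\begin{equation}\label{comm}
 \|[\Lambda^q,f]\nabla g\|_2\lesssim
 \|\nabla f\|_\infty\|g\|_{H^q}+\|\nabla f\|_{H^q}\|g\|_\infty,\qquad q>3/2 .
\end{equation}
Indeed, the Kato-Ponce inequality in the form \cite[Theorem 1.9]{Li} bounds the
left side by
$\|\nabla f\|_\infty\|g\|_{H^q}+\|\Lambda^{q-1}\nabla f\|_{2q/(q-1)}
\|\nabla g\|_{2q}$. To the last two factors apply the Gagliardo-Nirenberg
inequality
$\|\Lambda^{\theta q}h\|_{2/\theta}\lesssim\|h\|_\infty^{1-\theta}
\|h\|_{H^q}^\theta$ (see \cite{BM}) with $\theta=1-1/q$ and $\theta=1/q$, and
then use Young's inequality.

\subsection{Useful identities}

Let $P_k=u_k-i\eps\partial_k$. For spinors $a$ and $b=(b_1,b_2,b_3)$ define
\[
 j_k(a,b)=\re\sum_l\langle\sigma_ka,\sigma_lb_l\rangle .
\]

\begin{lemma}\label{lem:id}
The current in \eqref{wkbfields} is $J=j(a,Pa)-\rho A$. If $u$ is curl-free and
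satisfies \eqref{ueq}, for any potentials $V$ and $A$, then
\begin{equation}\label{key}
 [\cL,P_k]=\partial_kA\cdot(P-A)-\partial_kV
 +\tfrac\eps2\partial_k(\sigma\cdot B-i\dv A).
\end{equation}
The last two terms are multiplication operators.
\end{lemma}

\begin{proof}
Since $\sigma_k\sigma_l=\delta_{kl}+i\sum_m\epsilon_{klm}\sigma_m$ and
$\langle a,\sigma_ma\rangle$ is real,
\[
 j_k(a,Pa)=\rho u_k+\eps\im\langle a,\partial_ka\rangle
 +\tfrac\eps2\sum_{l,m}\epsilon_{klm}\partial_l\langle a,\sigma_ma\rangle .
\]
This is the first claim. For the second, the product rule gives
\begin{align*}
 [\cL,u_k]&=(\partial_tu_k+v\cdot\nabla u_k)
   -i\eps\big(\nabla u_k\cdot\nabla+\tfrac12\Delta u_k\big),\\
 [\cL,-i\eps\partial_k]&=i\eps\big(\partial_kv\cdot\nabla
   +\tfrac12\partial_k\dv v\big)+\tfrac\eps2\sigma\cdot\partial_kB .
\end{align*}
As $u$ is curl-free, $\nabla u_k=\partial_ku$ and $\Delta u_k=\partial_k\dv u$.
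Hence $u$ cancels from the $\eps$-terms when the two lines are added. Now insert
\eqref{ueq}.
\end{proof}

\subsection{The enlarged system}

We now regard $b$ as an independent unknown. Let $Z^q$ be the closed real
subspace of $H^q$ formed by the tuples $U=(a,b,u,\nabla u)$ with $u$ real and
curl-free. Define $\Phi=\Phi(U)=(V,A)$ by
\begin{equation}\label{fields}
 -\Delta V=\rho:=|a|^2,\qquad -\Delta A=\Pi J,\qquad J:=j(a,b)-\rho A .
\end{equation}
This definition does not involve $\eps$. The enlarged system consists of
\eqref{wkb}, the gradient of the equation for $u$, and
\begin{equation}\label{beq}
 \cL b_k=\sum_l\partial_kA_l\,(b_l-A_la)-(\partial_kV)a
 +\tfrac\eps2\big(\partial_k(\sigma\cdot B-i\dv A)\big)a .
\end{equation}
By \eqref{ueq}, it has the form
\begin{equation}\label{ext}
 \partial_tU=\cN_\eps(U):=-v\cdot\nabla U+\tfrac{i\eps}2\Delta(a,b,0,0)
 +F_\eps(U).
\end{equation}
The last two components of $\cN_\eps(U)$ are $-\nabla(\frac12|v|^2+V)$ and its
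gradient, so they satisfy the constraints that define $Z^q$. The only property
of $F_\eps$ that we need can be read off from \eqref{wkb}, \eqref{ueq} and
\eqref{beq}.
\begin{itemize}
\item[(F)] $F_\eps$ is a polynomial in the components of $U$, $A$, $\nabla\Phi$
and $\nabla^2\Phi$, with coefficients affine in $\eps$. Each monomial has a
factor that is not a component of $A$, and at most one factor from
$\nabla^2\Phi$.
\end{itemize}
The estimates will be expressed through
\[
 M(U)=\|U\|_\infty+\|(a,b)\|_2\lesssim\|U\|_{H^q},\qquad q>3/2 .
\]

\section{Elliptic estimates}\label{sec:ell}

\begin{lemma}\label{lem:ell}
Let $q>3/2$. For $U\in Z^q$, \eqref{fields} has a unique solution
$\Phi\in\dot H^1$. With $M=M(U)$,
\begin{align}
 \|\Phi\|_{W^{1,\infty}}&\le C(M),\label{e1}\\
 \|\nabla\Phi\|_{H^{q+1}}+\|(\rho,J)\|_{H^q}&\le C(M)\|U\|_{H^q},\label{e2}\\
 \|\nabla^2\Phi\|_\infty&\le C(M)\log(e+\|U\|_{H^q}).\label{e3}
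\end{align}
If $U'\in Z^q$ and $M(U),M(U')\le M$, then
\begin{equation}\label{e4}
 \|\Phi-\Phi'\|_\infty+\|\nabla(\Phi-\Phi')\|_{H^1}
 +\|(\rho-\rho',J-J')\|_2\le C(M)\|U-U'\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We treat $A$. The argument for $V$ is the same without the term of order zero.
Note that $\|(\rho,j)\|_{L^1\cap L^\infty}\lesssim M^2$. Since $\rho\ge0$, the
Lax-Milgram theorem on $\Pi\dot H^1$ shows that $-\Delta w=\Pi(h-\rho w)$ has a
unique solution $w\in\dot H^1$ for every $h\in L^{6/5}$. It satisfies
\[
 \|w\|_6\lesssim\|\nabla w\|_2\lesssim\|h\|_{6/5},\qquad
 \|\nabla^2w\|_p\lesssim\|h-\rho w\|_p\lesssim\|h\|_p+M^2\|h\|_{6/5}
 \quad(p=2,6),
\]
by the Calder\'on-Zygmund and H\"older inequalities.

Taking $h=j$ and $p=6$ gives \eqref{e1}, because $W^{2,6}\subset W^{1,\infty}$.
The difference $w=A-A'$ corresponds to $h=j-j'-(\rho-\rho')A'$, for which
$h-\rho w=J-J'$ and $\|h\|_{L^1\cap L^2}\le C(M)\|U-U'\|_2$. Taking $p=2$ gives
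\eqref{e4}, because $\|w\|_\infty\lesssim\|\nabla w\|_{H^1}$.

With $U'=0$, \eqref{e4} gives $\|\nabla A\|_{H^1}\le C(M)\|U\|_2$. For
$1\le m\le q$, \eqref{prod} and \eqref{e1} give
\[
 \|\nabla A\|_{H^{m+1}}\lesssim\|\nabla A\|_2+\|J\|_{H^m}
 \le C(M)\big(\|U\|_{H^q}+\|\nabla A\|_{H^{m-1}}\big).
\]
Start from $m\in[1,2)$ and raise $m$ in unit steps to $q$. This proves
\eqref{e2}.

Estimate \eqref{e3} is the logarithmic inequality of \cite{BKM}. The map
$J\mapsto\nabla^2A$ is a multiplier with a smooth symbol homogeneous of degree
zero, so its dyadic pieces are uniformly bounded on $L^\infty$. Splitting
frequencies at $1$ and at $\lambda\ge2$, we get
\[
 \|\nabla^2A\|_\infty\lesssim\|J\|_2+\|J\|_\infty\log\lambda
 +\lambda^{3/2-q}\|J\|_{H^q}.
\]
Choose $\log\lambda=(1+(q-3/2)^{-1})\log(e+\|U\|_{H^q})$ and use \eqref{e1} and
\eqref{e2}.
\end{proof}

\section{Energy estimates}\label{sec:en}

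Let $q>3/2$, $U\in Z^q$ and $M=M(U)$. Since $\nabla u$ is a component of $U$,
Lemma \ref{lem:ell} gives
\begin{equation}\label{vbound}
 \|v\|_{W^{1,\infty}}\le C(M),\qquad\|\nabla v\|_{H^q}\le C(M)\|U\|_{H^q}.
\end{equation}
Apply \eqref{prod} to each monomial in (F), taking any factor $A$ as the
function $f$. By Lemma \ref{lem:ell},
\begin{equation}\label{Fbound}
 \|F_\eps(U)\|_{H^q}\le C(M)\log(e+\|U\|_{H^q})\|U\|_{H^q}.
\end{equation}
Writing $v\cdot\nabla U=\sum_k\partial_k(v_kU)-(\dv v)U$, we also obtain
\begin{equation}\label{Nbound}
 \|\cN_\eps(U)\|_{H^{q-2}}\le C(\|U\|_{H^q}),\qquad
 \|\cN_\eps(U)-\cN_0(U)\|_{H^{q-2}}\le\eps\,C(\|U\|_{H^q}).
\end{equation}

\begin{proposition}\label{prop:en}
For $q>3/2$ and $U\in Z^{q+2}$,
\[
 (\cN_\eps(U),U)_{H^q}\le C(M(U))\log(e+\|U\|_{H^q})\|U\|_{H^q}^2 .
\]
\end{proposition}

\begin{proof}
The term $i\eps\Delta$ is skew-symmetric. After an integration by parts, the
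left side equals
\[
 \tfrac12\int(\dv v)|\Lambda^qU|^2\dd x
 -\big([\Lambda^q,v]\cdot\nabla U,\Lambda^qU\big)_{L^2}+(F_\eps(U),U)_{H^q}.
\]
Use \eqref{comm}, \eqref{vbound} and \eqref{Fbound}.
\end{proof}

\begin{proposition}\label{prop:st}
Let $q>3/2$, and let $U,U'$ have norm at most $R$ in $L^\infty([0,T],Z^q)$.
Suppose that $\partial_tU=\cN_\eps(U)+G$ and $\partial_tU'=\cN_\eps(U')+G'$ with
$G,G'\in L^\infty([0,T],L^2)$. Then for $t\le T$,
\[
 \|U(t)-U'(t)\|_2\le e^{C(R)t}\Big(\|U(0)-U'(0)\|_2
 +\int_0^t\|G-G'\|_2\dd\tau\Big).
\]
\end{proposition}

\begin{proof}
With $w=U-U'$,
\begin{equation}\label{diff}
\begin{split}
 \cN_\eps(U)-\cN_\eps(U')={}&-v\cdot\nabla w+\tfrac{i\eps}2\Delta(a-a',b-b',0,0)\\
 &-(v-v')\cdot\nabla U'+F_\eps(U)-F_\eps(U').
\end{split}
\end{equation}
The second line has $L^2$ norm at most $C(R)\|w\|_2$. Indeed,
$\|v-v'\|_6\|\nabla U'\|_3\le C(R)\|w\|_2$ by \eqref{e4} and Sobolev's
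inequality. For $F_\eps$, expand the difference of each monomial so that each
term contains one difference. If that difference is $A-A'$, put it in $L^\infty$
and one of the other factors in $L^2$, as (F) allows. Otherwise put it in $L^2$.
All remaining factors go in $L^\infty$, and Lemma \ref{lem:ell} applies.

Since $w\in L^\infty H^1\cap W^{1,\infty}H^{-1}$, we may pair its equation with
$w$. The first line of \eqref{diff} contributes $\frac12\int(\dv v)|w|^2\dd x$.
Gronwall's inequality concludes the proof.
\end{proof}

For $U,U'\in Z^2$ of norm at most $R$, the decomposition \eqref{diff} also gives
\begin{equation}\label{lip}
 \|\cN_\eps(U)-\cN_\eps(U')\|_2\le C(R)\|U-U'\|_{H^2}.
\end{equation}

\section{Existence and uniqueness of solutions}\label{sec:ex}

From now on $r=s-1>5/2$.

\begin{proposition}\label{prop:ex}
For $\eps\in[0,1]$ and $U(0)\in Z^r$, equation \eqref{ext} has a solution
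$U\in L^\infty_\loc([0,T^*),Z^r)\cap C([0,T^*),H^2)$ such that
\begin{equation}\label{apriori}
 \log\log(e+\|U(t)\|_{H^r})\le\log\log(e+\|U(0)\|_{H^r})
 +\int_0^tC(M(U))\dd\tau .
\end{equation}
The time $T^*$ has a positive lower bound depending only on an upper bound for
$\|U(0)\|_{H^r}$. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}M(U(t))=\infty$.
\end{proposition}

\begin{proof}
We use Friedrichs' method. Let $\chi_n$ be the Fourier projection onto
$|\xi|\le n$. By \eqref{lip},
\[
 \partial_tU_n=\chi_n\cN_\eps(U_n),\qquad U_n(0)=\chi_nU(0),
\]
is a locally Lipschitz ordinary differential equation in $\chi_nZ^r$. As
$\chi_n$ is orthogonal in $H^r$, Proposition \ref{prop:en} gives
\eqref{apriori} for $U_n$. Since $M(U_n)\lesssim\|U_n\|_{H^r}$, there are
$T_1,R>0$, depending only on an upper bound for $\|U(0)\|_{H^r}$, such that every
$U_n$ exists on $[0,T_1]$ with $\|U_n\|_{H^r}\le R$.

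By \eqref{Nbound}, $U_n$ solves \eqref{ext} up to the error
$(\chi_n-1)\cN_\eps(U_n)$, which is $O(n^{2-r})$ in $L^2$. So $(U_n)$ is Cauchy
in $C([0,T_1],L^2)$ by Proposition \ref{prop:st}, and in $C([0,T_1],H^2)$ by
interpolation. The limit solves \eqref{ext} by \eqref{lip}. It satisfies
\eqref{apriori}, because $M(U_n)\to M(U)$ uniformly and the $H^r$ norm is weakly
lower semicontinuous.

Repeat the construction from time $T_1$, and so on, and let $T^*$ be the sum of
the time steps. The estimates \eqref{apriori} on successive intervals add up. If
$T^*$ were finite and $M(U)$ bounded, then $\|U\|_{H^r}$ would be bounded. The
time steps would then be bounded below, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.a]
The field $u^0$ is curl-free, being a limit of gradients. Write
$(a^{0,0},u^{0,0})=(a^0,u^0)$. For $\eps\in[0,1]$, apply Proposition
\ref{prop:ex} to
\begin{equation}\label{data}
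 U(0)=\big(a^{\eps,0},(u^{\eps,0}-i\eps\nabla)a^{\eps,0},u^{\eps,0},
 \nabla u^{\eps,0}\big),\qquad\|U(0)\|_{H^r}\le C(Q).
\end{equation}
The lower bound for $T^*$ then depends only on $Q$ and $s$.

\emph{Existence.} Put $c=b-Pa\in L^\infty_\loc H^1$. By $\cL a=0$, \eqref{key}
and \eqref{beq},
\[
 \cL c_k=\sum_l(\partial_kA_l)c_l,\qquad c(0)=0 .
\]
The operator $\cL-\partial_t$ is skew-symmetric, so
$\frac{\mathrm d}{\mathrm dt}\|c\|_2^2\lesssim\|\nabla A\|_\infty\|c\|_2^2$ and
$c=0$. By Lemma \ref{lem:id}, \eqref{fields} now coincides with
\eqref{wkbfields}. Hence $(a,u)\in L^\infty_\loc X^s$ solves the WKB system.
Moreover $\partial_tu=-\sum_lv_l\nabla v_l-\nabla V\in L^\infty_\loc H^{s-1}$ by
\eqref{prod}, \eqref{vbound} and \eqref{e2}.

\emph{Uniqueness and maximality.} Let $(a',u')\in L^\infty([0,T],X^s)$ be any
solution with the same data. Then
$U'=(a',(u'-i\eps\nabla)a',u',\nabla u')$ lies in $L^\infty([0,T],Z^{s-2})$, and
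it solves \eqref{ext} by Lemma \ref{lem:id}. Since $s-2>3/2$, Proposition
\ref{prop:st} gives $U'=U$ on the common interval. Also $M(U')$ is bounded on
$[0,T]$, which forces $T<T^*$. So $T^*$ is the maximal time $T^\eps$.
\end{proof}

\section{Behavior at blow up time}\label{sec:bl}

\begin{proof}[Proof of Theorem 1.b(i) and (ii)]
We omit the superscript $\eps$ on the solution and put
$m=\|a\|_\infty+\|u\|_{W^{1,\infty}}$. By skew-symmetry, $\|a\|_2$ is conserved.
As $b=ua-i\eps\nabla a$,
\begin{equation}\label{Mm}
 M(U)\le C(Q)(1+m)^2+C\eps\big(\|\nabla a\|_2+\|\nabla a\|_\infty\big).
\end{equation}
Both upper limits are therefore infinite by Proposition \ref{prop:ex}.

Now suppose that $T^\eps\le T$ and $m\le K$ on $[0,T^\eps)$. Since $r>5/2$,
\eqref{Mm} gives $M(U)\le K_1+C\eps\|U\|_{H^r}$ with $K_1=C(Q)(1+K)^2$. As long
as $M(U)\le K_1+1$, \eqref{apriori} gives $\|U\|_{H^r}\le R(K,Q,T)$. For small
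$\eps$ this improves the bound to $M(U)\le K_1+\frac12$, which also holds at
$t=0$. By continuity $M(U)$ is bounded on $[0,T^\eps)$, contradicting
Proposition \ref{prop:ex}.
\end{proof}

\section{Semiclassical limit}\label{sec:lim}

\begin{proof}[Proof of Theorem 2]
Let $U^\eps$ and $U$ be the solutions of \eqref{ext} with data \eqref{data}, for
$\eps>0$ and $\eps=0$ respectively. Since the data converge in
$X^{s-2}\subset X^1$ and are bounded in $H^s\times H^s$,
\[
 \delta_\eps:=\eps+\|U^\eps(0)-U(0)\|_2\longrightarrow0 .
\]

\emph{Step 1: Lifespan and strong convergence.} Put $K=1+\max_{[0,T]}M(U)$.
Suppose that $\tau\le T$, $\tau<T^\eps$ and $M(U^\eps)\le K$ on $[0,\tau]$. By
\eqref{apriori}, $U^\eps$ and $U$ are bounded in $H^r$ on $[0,\tau]$ by some
$R=R(K,Q,T)$. By \eqref{Nbound}, $U$ solves $\partial_tU=\cN_\eps(U)+G$ with
$\|G\|_2\le\eps C(R)$. Proposition \ref{prop:st} and interpolation give
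\begin{equation}\label{rate}
 \sup_{[0,\tau]}\|U^\eps-U\|_{H^q}\le C_{R,T}\,\delta_\eps^{1-q/r},
 \qquad0\le q<r .
\end{equation}
Taking $q=2$, we find $M(U^\eps)\le K-\frac12$ on $[0,\tau]$ once $\eps$ is
small, independently of $\tau$. The same interpolation gives this bound at
$t=0$. By continuity, $M(U^\eps)\le K$ on $[0,T]\cap[0,T^\eps)$. Proposition
\ref{prop:ex} then gives $T^\eps>T$, and \eqref{rate} holds with $\tau=T$. This
proves (i) and (iv).

By \eqref{e4} and \eqref{e2}, $(\rho^\eps,J^\eps)$ converges to $(\rho,\rho v)$
in $L^2$ and is bounded in $H^r$, uniformly on $[0,T]$. Interpolation gives
(iii).

\emph{Step 2: The Wigner transform.} Fix $t\le T$. For $\phi\in\mathcal A$,
\[
 \iint f^\eps\phi\dd x\dd\xi
 =\frac1{(2\pi)^3}\iint\hat\phi(x,y)\,k^\eps(x,y)\dd x\dd y,
\]
where
\[
 k^\eps(x,y)=\big\langle a^\eps(x-\tfrac{\eps y}2),a^\eps(x+\tfrac{\eps y}2)
 \big\rangle\exp\Big(iy\cdot\int_{-1/2}^{1/2}u^\eps(x+\theta\eps y)\dd\theta\Big).
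\]
By Step 1, $a^\eps\to a$ in $L^2$ and $u^\eps\to u$ uniformly. Hence, for each
$y$, $k^\eps(\cdot,y)\to\rho e^{iy\cdot u}$ in $L^1_x$, while
$\|k^\eps(\cdot,y)\|_1\le Q^2$. By dominated convergence in $y$ and Fourier
inversion, the pairing tends to $\int\rho(x)\phi(x,u(x))\dd x$.

\emph{Step 3: The Vlasov equation.} By \eqref{Nbound}, $U$ is Lipschitz in time
with values in $L^2$. So $\partial_tA$ is bounded by \eqref{e4}, and $v$ is
Lipschitz on $\R^3\times[0,T]$. For
$\varphi\in C_c^\infty(\R^6\times[0,T))$, test the continuity equation in
\eqref{euler} with $\varphi(x,v(x,t),t)$ and use the momentum equation. This
gives
\[
 \iint\rho\,\big[\partial_t\varphi+p\cdot\nabla_x\varphi
 +(E+p\times B)\cdot\nabla_p\varphi\big]_{p=v}\dd x\dd t
 =-\int|a^0|^2\varphi(x,v(x,0),0)\dd x .
\]
This is the weak form of \eqref{vlasov} for $f=\rho\,\delta(p-v)$. The moments
of $f$ are $\rho$ and $\rho v$, so \eqref{poisson} holds as well.
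\end{proof}

\appendix

\section{The blow up limit at fixed \texorpdfstring{$\eps$}{epsilon}}

This appendix proves Theorem 1.b(iii). We show that the spinor stays regular, so
that only the phase can break down. The method is that of Burq, G\'erard and
Tzvetkov \cite{BGT}: Strichartz estimates on short intervals, followed by a
logarithmic Gronwall inequality. Related estimates were used for the
Maxwell-Schr\"odinger equation in \cite{NW}.

Fix $\eps>0$ with $T=T^\eps<\infty$. Constants may now depend on $\eps$, $T$ and
the data. Since $\eps\nabla a=i(b-ua)$, we have $a\in L^\infty_\loc H^s$, and so
$\psi\in L^\infty_\loc([0,T),H^3)$. Put $Y=e+\|\psi\|_{H^3}$.

\emph{Step 1: The energy.} Let $\cD=\sigma\cdot(-i\eps\nabla-A)$. Then
$i\eps\partial_t\psi=\frac12\cD^2\psi+V\psi$ and
$J_k=\re\langle\sigma_k\psi,\cD\psi\rangle$. The potentials are locally Lipschitz
in time by \eqref{e4}, and as in \cite{GMM} we compute
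\[
 \frac{\mathrm d}{\mathrm dt}\|\cD\psi\|_2^2
 =-2\int(V\partial_t\rho+J\cdot\partial_tA)\dd x
 =-\frac{\mathrm d}{\mathrm dt}\|\nabla\Phi\|_2^2 .
\]
Moreover
$\eps\|\nabla\psi\|_2=\eps\|\sigma\cdot\nabla\psi\|_2
\le\|\cD\psi\|_2+\|A\|_6\|\psi\|_3\lesssim1+\|\nabla\psi\|_2^{1/2}$. So
$\|\psi\|_{H^1}\lesssim1$ and $\|\nabla A\|_3\lesssim\|J\|_{3/2}\lesssim1$. The
kernel of $\Delta^{-1}\Pi$ is $O(|x|^{-1})$ and $|J|\lesssim|\psi||\cD\psi|$.
Hardy's inequality therefore gives $\|A\|_\infty\lesssim1$, and likewise
$\|V\|_\infty\lesssim1$. Thus in
\begin{equation}\label{psi}
 \partial_t\psi-\tfrac{i\eps}2\Delta\psi=A\cdot\nabla\psi+W\psi=:G,\qquad
 W=\tfrac12\dv A+\tfrac i2\sigma\cdot B-\tfrac i\eps\big(\tfrac12|A|^2+V\big),
\end{equation}
the source satisfies $\|G\|_2\lesssim1$.

\emph{Step 2: Dispersion.} Let $\psi=\sum_N\psi_N$, $N=1,2,4,\dots$, be the
inhomogeneous Littlewood-Paley decomposition. The endpoint Strichartz estimate
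\cite{KT} states that, for an interval $I$ and $t_0\in I$,
\[
 \|\psi_N\|_{L^2(I,L^6)}\lesssim\|\psi_N(t_0)\|_2+\|G_N\|_{L^1(I,L^2)}.
\]
Square this, average over $t_0\in I$, and sum over a partition of $[0,T)$ into
$N$ equal intervals $I$. We get
$N\|\psi_N\|_{L^2L^6}^2\lesssim N^2\|\psi_N\|_{L^2L^2}^2+\|G_N\|_{L^2L^2}^2$.
Hence, with $c_N=N^{1/2}\|\psi_N\|_6$,
\[
 g:=\sum_Nc_N^2\in L^1(0,T).
\]

\emph{Step 3: A logarithmic bound.} We claim that
\begin{equation}\label{log}
 \|\psi\|_\infty^2+\|\nabla A\|_\infty\lesssim(1+g)\log Y .
\end{equation}
Bernstein's inequality gives $\|\psi_N\|_\infty\lesssim c_N\lesssim N^{-3/2}Y$.
Splitting $\beta=\sum_Nc_N$ at $N=Y$ gives
$\|\psi\|_\infty^2\lesssim\beta^2\lesssim(1+g)\log Y$.

Next, $\nabla A=\cT(j-\rho A)$, where $\cT=\nabla(-\Delta)^{-1}\Pi$ and $j$ is a
real bilinear form in $(\psi,\nabla\psi)$. The kernel of $\cT$ is $O(|x|^{-2})$,
so $\|\cT(\rho A)\|_\infty\lesssim1$ by Hardy's inequality. For the dyadic
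blocks of $\cT j$ we have $\|(\cT j)_1\|_\infty\lesssim\|j\|_{3/2}\lesssim1$, and
$\|(\cT j)_L\|_\infty\lesssim L^{-1}\|j_L\|_\infty$ for $L\ge2$. The blocks with
$L>Y^2$ contribute $O(1)$, since $\|j\|_\infty\lesssim Y^2$. For the other
$O(\log Y)$ blocks, expand $j$ into products of $\psi_{N'}$ and $\nabla\psi_N$.

If $N'/N\notin[\frac18,8]$, the product occurs only for $L\sim\max(N,N')$, where
it contributes $O(c_Nc_{N'})$. These terms sum to $O(\beta^2)$. The remaining
products have total $L^3$ norm $O(g)$, so by Bernstein's inequality they
contribute $O(g)$ to each block. This proves \eqref{log}.

\emph{Step 4: The $H^3$ norm.} We have $\|\psi\|_\infty^2\lesssim Y$ by
interpolation with $H^1$, and
$\|\nabla A\|_{H^1}\lesssim1+\|J\|_2\lesssim1+\|\psi\|_\infty$. The
Gagliardo-Nirenberg inequality gives
$\|(\rho,j)\|_{H^2}\lesssim\|\psi\|_\infty Y$. By the Leibniz rule,
\[
 \|\nabla W\|_{H^2}\lesssim\|\nabla\Phi\|_{H^3}
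 \lesssim1+\|(\rho,j)\|_{H^2}+\|\rho\|_\infty\|\nabla A\|_{H^1}
 \lesssim(1+\|\psi\|_\infty)Y .
\]
Apply $\Lambda^3$ to \eqref{psi} and take the $L^2$ energy estimate, which
Friedrichs' commutator lemma justifies since $A$ is Lipschitz. By \eqref{prod},
\eqref{comm} and \eqref{log},
\[
 Y(t)-Y(0)\lesssim\int_0^t\big(1+\|\nabla A\|_\infty+\|\psi\|_\infty^2\big)Y\dd\tau
 \lesssim\int_0^t(1+g)Y\log Y\dd\tau .
\]
As $g\in L^1(0,T)$, $Y$ is bounded on $[0,T)$.

\emph{Step 5: The phase.} It follows that $|a|=|\psi|$ and
$|b|=\eps|\nabla\psi|$ are bounded in $L^2\cap L^\infty$, and that $\Phi$ is
bounded in $W^{2,\infty}$. By Proposition \ref{prop:ex},
$\mu=1+\|(u,\nabla u)\|_\infty$ is unbounded on $[0,T)$. On the other hand,
\eqref{ueq} and its gradient give
$|(\partial_t+v\cdot\nabla)(u,\nabla u)|\le C\mu^2$. Integrating along the flow
of $v$ yields $\mu(t)\le\mu(t_0)+C\int_{t_0}^t\mu^2\dd\tau$. So $\mu$ would stay
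bounded if $C\mu(t_0)(T-t_0)<1$ for some $t_0<T$. Hence
$\mu(t_0)\ge(C(T-t_0))^{-1}$ for all $t_0<T$, which proves Theorem 1.b(iii).
\qed

\end{document}
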